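\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,times,hyperref}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\D}{\Delta}
\newcommand{\fr}{\frac}
\newcommand{\la}{\label}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\vp}{\varphi}
\newcommand{\PP}{\mathbb P}
\newcommand{\mA}{\mathcal A}
\newcommand{\mD}{\mathcal D}
\newcommand{\mE}{\mathcal E}
\newcommand{\mF}{\mathcal F}
\newcommand{\mH}{\mathcal H}
\newcommand{\mK}{\mathcal K}
\newcommand{\mN}{\mathcal N}
\newcommand{\mR}{\mathcal R}
\newcommand{\mT}{\mathcal T}
\newcommand{\mV}{\mathcal V}
\newcommand{\mX}{\mathcal X}
\newcommand{\mY}{\mathcal Y}
\newcommand{\mZ}{\mathcal Z}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}
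\newtheorem{defi}{Definition}

\title[]{Attractors of Electroconvection at Vanishing Debye Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the three dimensional Nernst-Planck-Stokes system with electroneutral Dirichlet data and an arbitrary applied voltage. The Debye length $\sqrt\ep$ tends to zero while the coupling constant $K$ grows like $1/\ep$, so that the electric force on the fluid survives in the limit. For a binary electrolyte with equal or nearly equal diffusivities, we prove that 1) the global attractor is bounded in strong norms, and has bounded fractal dimension, uniformly in $\ep$ and polynomially in $K\ep$ and the voltage, 2) a positive power of $K\ep$ in the dimension bound is necessary, and 3) electroneutrality holds uniformly in space and time on the attractor, whose limit points are trajectories of the Ohmic model of electrohydrodynamics. The estimates extend to a class of mixtures with any number of species and arbitrary valences.
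\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega\subset\mathbb R^3$ be a smooth, bounded, connected open set, filled with a viscous solvent that carries $N$ species of ions with valences $z_i\ne0$ and diffusivities $D_i>0$. The Nernst-Planck-Stokes (NPS) system for the concentrations $c_i\ge0$, the potential $\Phi$ and the velocity $u$ is
\begin{align}
\pa_tc_i+u\cdot\na c_i&=D_i\div(\na c_i+z_ic_i\na\Phi),\la{np}\\
-\ep\D\Phi&=\textstyle\sum_iz_ic_i=\rho,\la{pois}\\
\pa_tu-\nu\D u+\na p&=-K\rho\na\Phi,\qquad\div u=0.\la{stokes}
\end{align}
Here $\nu>0$ is the viscosity, $K>0$ is a coupling constant, and $\sqrt\ep\in(0,1]$ is the scaled Debye length. The \textit{binary} case is $N=2$, $z_1=-z_2=1$. We prescribe smooth, time independent boundary data
\be\la{bc}
c_i=\gamma_i>0,\quad\Phi=W,\quad u=0\quad\text{on }\pa\Omega,\qquad\textstyle\sum_iz_i\gamma_i=0.
\ee
These describe contact with electroneutral reservoirs of varying composition, held at an arbitrary voltage.

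The force in \eqref{stokes} equals $\kappa\D\Phi\na\Phi$, where
\[
\kappa=K\ep .
\]
Increasing the unit of concentration decreases $\ep$ and increases $K$ by the same factor. The number $\kappa/(\nu D_i)$ is a material constant, about $1/2$ for small ions in water. Thus the physical limit of small Debye length is $\ep\to0$ \textit{with $\kappa$ fixed}. Formally it leads to the Ohmic model \eqref{ohm}, in which an electric field acting on conductivity gradients drives the fluid. Instabilities in this regime were studied by Hoburg and Melcher \cite{hm}. They are observed in microchannels \cite{chen,lin}, where they lead to chaotic flow \cite{posner}.

Constantin, Ignatova and Lee \cite{cil} proved global regularity of NPS for general Dirichlet data in the binary case, and for many species with equal diffusivities and valences $\pm1$. For general species the large data problem is open (see \cite{ag} for a recent account). In the binary case, Lee \cite{lee} constructed a global attractor of finite fractal dimension. Related results on tori are in \cite{abdo,an}, and the attractor is a point for small boundary data \cite{lee2}. The estimates behind the dimension bound of \cite{lee} degenerate as $\ep\to0$. They leave open whether the number of degrees of freedom of electroconvection is set by the Debye length or by the macroscopic forcing.

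Less is known about the limit $\ep\to0$ itself. Interior electroneutrality at equilibrium is proved in \cite{EN}. Out of equilibrium, \cite{lee} bounds the time average of $\|\rho\|_{L^2}^2$ by $C\ep^{1/3}$ for general Dirichlet data and fixed $K$. Zhang and Zhang \cite{zz} justify the quasi-neutral limit for electroneutral boundary data and well-prepared initial data, in a scaling where the electric force disappears in the limit.

Our main result is that the long time dynamics is controlled independently of the Debye length. In the binary case with $D_1=D_2$, for any fixed $\gamma_1=\gamma_2$, the global attractor $\mA$ satisfies
\be\la{main}
d_f(\mA)+\sup_{\mA}\left(\|c\|_{H^2}+\|\Phi\|_{H^2}+\|u\|_{H^1}+\ep^{-1}\|\rho\|_{L^\infty}\right)\le C\left(1+K\ep+\|W\|_{C^3}\right)^k
\ee
for all $\ep\le1$, all $K$ and all $W$, with $C$ and $k$ independent of these (Theorems \ref{reg}, \ref{upper} and \ref{en}). No smallness is assumed. The attractor in this regime can be large: in a spherical shell its dimension is at least a constant times $(K\ep)^{1/16}$ when $\ep$ is small (Theorem \ref{lower}).

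The bound \eqref{main}, with $L^2$ in place of $L^\infty$, also holds for unequal diffusivities, under a closeness condition that does not involve $W$. For mixtures, the same estimates give global smooth solutions for large well-prepared data (Theorem \ref{cauchy}). We do not treat boundary data that create double layers, or widely different diffusivities, and the exponents in our upper and lower bounds do not match.

The difficulty is that the natural energy controls only $\ep\|\na u\|_{L^2}^2$, while the stress $\kappa\na\Phi\otimes\na\Phi$ is quadratic, scale critical, and has no small coefficient. We compare $\Phi$ with the potential that Ohm's law assigns to the conductivity of the solution itself, smoothed at the Debye scale. For equal diffusivities, the De Giorgi-Nash theorem makes this potential H\"older continuous however the fluid has stirred the ions. This supplies the missing smallness at short scales. The deviation from it is controlled by a modulated energy, in the spirit of \cite{brenier}, in which the worst term cancels against the kinetic energy balance. No solution of the limit system is used, so the argument applies to every trajectory on the attractor.

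Section \ref{pre} contains the hypotheses and two lemmas. Section \ref{UR} proves the uniform regularity, Section \ref{FD} the dimension bounds, and Section \ref{ENs} electroneutrality and convergence to the Ohmic model.

\section{Preliminaries}\la{pre}
We assume that there are $D>0$ and $\theta\in\mathbb R$ such that
\be\la{aff}
D_i(1-\theta z_i)=D,\qquad i=1,\dots,N.
\ee
Equal diffusivities satisfy this with $\theta=0$, for any valences. Every binary electrolyte satisfies it, with $\theta=\fr{D_1-D_2}{D_1+D_2}$ and $D=\fr{2D_1D_2}{D_1+D_2}$. We fix $M\ge1$ and $\Lambda\ge2$ with
\[
M^{-1}\le\textstyle\sum_i\gamma_i\le M,\qquad\kappa+\|W\|_{C^3}+\sum_i\|\gamma_i\|_{C^3}\le\Lambda .
\]
A constant is called \textit{structural} if it depends only on $\Omega,N,z_i,D,\nu,M$. Our second standing assumption is
\be\la{small}
|\theta|\le\delta:=\delta_0(1+\kappa)^{-1/2},
\ee
where $\delta_0$ is a small structural constant fixed by the proofs. In particular $D/2\le D_i\le2D$.

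The letter $C$ denotes structural constants that do not depend on $\delta_0$. The letter $P$ denotes powers $\Lambda^k$ with $k$ structural, and here $k$ may depend on $\delta_0$. Thus $\delta^{-1}\le P$. Both may change from line to line. When a hypothesis contains a bound $P$, the exponents in the conclusion depend on that exponent. We say that $\ep$ is \textit{small} if $\ep\le1/P$ for a suitable $P$.

We write $\|\cdot\|_p$ for the $L^p(\Omega)$ norm, $\|\cdot\|=\|\cdot\|_2$, $c=(c_1,\dots,c_N)$ and $h=\sqrt\ep$. The harmonic extensions of $\gamma_i$ and $W$ are $\Gamma_i$ and $\Phi_W$. As usual $H$ and $V$ are the closures of the divergence free test fields in $L^2$ and $H^1$, $\PP$ is the Leray projection, and $A$ is the Stokes operator \cite{cf}. We set $\mH=(L^2)^N\times H$ and $\mV=(H^1)^N\times V$.

We use the inclusions $D(A^\beta)\subset H^{2\beta}$ for $0\le\beta\le1$, and $H\cap H^1\subset D(A^{1/8})$ \cite{fm}. Maximal regularity \cite{gs} and the description of the domain of $A^{1/2}$ in $L^p$ \cite{giga} show that solutions of $\pa_tu+\nu Au=\PP\div T$ satisfy
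\be\la{mr}
\int_{t_0}^{t_1}\|\na u\|_3^3\,dt\le C\|\na u(t_0)\|^3+C\int_{t_0}^{t_1}\|T\|_3^3\,dt,\qquad t_1-t_0\le2.
\ee
For \eqref{stokes} we have $T=\kappa\na\Phi\otimes\na\Phi$.

By \cite[Section 2]{cil}, data in $\mV$ satisfying \eqref{bc} have unique local strong solutions. These keep $c_i\ge0$ and can be continued as long as $\int\|\rho\|^4dt$ is finite. By standard parabolic regularity they are smooth at positive times, and $c$ is continuous in $H^2$ at $t=0$ if $c(0)\in H^2$.

Set
\[
\sigma=\textstyle\sum_ic_i,\qquad a=\sum_iD_iz_i^2c_i,\qquad q=\rho/\ep=-\D\Phi .
\]
The function $a$ is the conductivity. We estimate solutions that obey
\be\la{H}\tag{H}
(2M)^{-1}\le\sigma\le2M.
\ee
For these, $a_0\le a\le a_1$ with structural $a_0,a_1>0$, and $|q|\le C/\ep$.

A dot denotes the material derivative $\pa_t+u\cdot\na$. By \eqref{aff} we have $\sum_iD_iz_ic_i=D\rho+\theta a$, and so
\be\la{charge}
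\ep(\dot q-D\D q)=\div(a\na\Phi+\theta\na a),\qquad q_{|\pa\Omega}=0.
\ee
Multiplying by $|q|^{p-2}q$, $2\le p<\infty$, and using Young's inequality, we get
\be\la{qp}
\ep\fr d{dt}\|q\|_p^p+a_0\|q\|_p^p\le a_0^{1-p}\|\na a\cdot\na\Phi+\theta\D a\|_p^p.
\ee
With $\Sigma=\na u+(\na u)^T$, we also have the identities
\begin{align}
\big(\div(\beta\na f)\big)^{\textstyle\cdot}&=\div\big(\beta\na\dot f+\dot\beta\na f-\beta\Sigma\na f\big),\la{comm}\\
\int_\Omega\D f\,u\cdot\na f&=-\int_\Omega\na u:\na f\otimes\na f.\la{stress}
\end{align}

The first lemma is a variant of the Gagliardo-Nirenberg inequality. For $p=\infty$ and $g=0$ see \cite{bbh}.

\begin{lemma}\la{gn}
Let $p\in\{2,3,\infty\}$. If $f\in C^2(\bar\Omega)$, $g$ is Lipschitz, and both vanish on $\pa\Omega$, then
\[
\|\na f\|_{2p}^2\le C\|f-g\|_\infty\|\D f\|_p+C\|\na g\|_\infty^2 .
\]
\end{lemma}
\begin{proof}
For finite $p$, apply H\"older's inequality and $\|\na^2f\|_p\le C\|\D f\|_p$ to
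\[
\int|\na f|^{2p}=\int|\na f|^{2p-2}\na f\cdot\na g-\int(f-g)\div(|\na f|^{2p-2}\na f).
\]
For $p=\infty$, extend $f$ and $g$ by zero. The gradient estimates for the Poisson equation give $|\na f(x)|\le Cr^{-1}\operatorname{osc}_{B_r(x)}f+Cr\|\D f\|_{L^\infty(\Omega)}$ for all $r>0$. The oscillation is at most $2\|f-g\|_\infty+2r\|\na g\|_\infty$. Now optimize in $r$.
\end{proof}

The second lemma will be applied to material derivatives, to differences, and to eigenfunctions.

\begin{lemma}\la{lin}
Let $(c,u)$ be a solution obeying \eqref{H}. Let $v_i$ and $\Theta$ vanish on $\pa\Omega$ and satisfy
\[
\dot v_i-D_i\D v_i=\div(D_iz_ic_i\na\Theta+F_i),\qquad-\ep\D\Theta=\textstyle\sum_iz_iv_i=\varrho.
\]
For a structural $C_0$, the quantities $Z=\|v\|^2+C_0\ep\|\na\Theta\|^2$ and $\mR=\|\na v\|^2+\|\na\Theta\|^2$ obey
\[
Z'+C^{-1}\mR\le C\|F\|^2+C\Big|\int\varrho\,u\cdot\na\Theta\Big|.
\]
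\end{lemma}
\begin{proof}
Testing with $v_i$ gives $\fr d{dt}\|v\|^2+\fr D2\|\na v\|^2\le C\|\na\Theta\|^2+C\|F\|^2$. Testing with $z_i\Theta$, summing, and using $D_iz_i=Dz_i+\theta D_iz_i^2$ gives
\[
\ep\fr d{dt}\|\na\Theta\|^2+2D\ep\|\D\Theta\|^2+a_0\|\na\Theta\|^2\le C\theta^2\|\na v\|^2+C\|F\|^2+2\int\varrho\,u\cdot\na\Theta.
\]
Add a large multiple $C_0$ of the second inequality to the first, and take $\delta_0$ small.
\end{proof}

\section{Uniform Regularity of the Attractor}\la{UR}

\begin{defi}
We denote by $\mA$ the set of values of all solutions $(c,u)$ of \eqref{np}-\eqref{bc} that are defined for $t\in\mathbb R$, are bounded in $\mV$, and obey \eqref{H}.
\end{defi}

\begin{rem}
In the binary case $\mA$ is the global attractor of \cite{lee}, which is the maximal bounded invariant set and attracts all solutions. Indeed, \eqref{H} is then automatic, by the maximum principle of \cite{NPS}. To see this directly, let $f(y)=\operatorname{dist}(y,[\min\gamma_1,\max\gamma_1])^2$ and $g(y)=yf'(y)-f(y)$. The function $g$ is nondecreasing on $[0,\infty)$, so
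\[
\fr d{dt}\sum_i\fr1{D_i}\int f(c_i)+\sum_i\int f''(c_i)|\na c_i|^2=-\fr1\ep\int(c_1-c_2)(g(c_1)-g(c_2))\le0.
\]
By Poincar\'e's inequality $\sum_iD_i^{-1}\int f(c_i)$ decays exponentially. Hence it vanishes on bounded complete trajectories.
\end{rem}

\begin{thm}\la{reg}
There are structural constants $\delta_0,k>0$ such that, under \eqref{aff} and \eqref{small}, for every $0<\ep\le1$, every element of $\mA$ satisfies
\[
\|c\|_{H^2}+\|\Phi\|_{H^2}+\|A^{5/8}u\|\le\Lambda^k.
\]
\end{thm}

For mixtures no maximum principle is available. We show instead that $\mA$ attracts a large class of data, measured by
\[
\mN=\|c\|_{H^2}+\|\na u\|+\|q\|+h^{-1}\|\div(a\na\Phi+\theta\na a)\|_{H^{-1}}.
\]

\begin{thm}\la{cauchy}
Assume \eqref{aff} and \eqref{small}. There is a structural $k$ with the following property. Let $\ep\le\Lambda^{-k}$, and let the initial data satisfy \eqref{bc}, $c_i\ge0$, $M^{-1}\le\sigma\le M$ and $\mN\le\Lambda$. Then the solution is global, obeys \eqref{H} and $\|c\|_{H^2}+\|\Phi\|_{H^2}\le\Lambda^k$ for all $t\ge0$, and converges to $\mA$ in $\mV$.
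\end{thm}

\begin{rem}
Any smooth positive neutral $c^0$ with boundary values $\gamma_i$ is admissible after a correction of size $O(\ep)$, with $M$ and $\Lambda$ independent of $\ep$. Solve $\div(a^0\na\Phi^0+\theta\na a^0)=0$ with boundary value $W$, solve $q-\ep\D q=-\D\Phi^0$ with boundary value zero, and add $\ep q/z_1$ to $c_1^0$. Then $\Phi=\Phi^0-\ep q$, and $\|q\|_\infty+h\|\na q\|+\ep\|\D q\|$ is bounded.
\end{rem}

\subsection{The Ohmic potential.}
Consider a solution obeying \eqref{H}, with $\ep$ small. Define $\bar c_i$ and $b$ by
\[
\bar c_i-\ep\D\bar c_i=c_i,\quad{\bar c_i}{}_{|\pa\Omega}=\gamma_i,\qquad b=\textstyle\sum_iD_iz_i^2\bar c_i.
\]
The maximum principle gives $0\le\bar c_i\le2M$ and $a_0\le b\le a_1$. Also $\D\bar c_i$ vanishes on $\pa\Omega$, and $|\D\bar c_i|\le C/\ep$. Define $\Psi$ and $\vp$ by
\be\la{Psi}
\div(b\na\Psi+\theta\na b)=0,\quad\Psi_{|\pa\Omega}=W,\qquad\vp=\Phi-\Psi.
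\ee
Then $\psi=\Psi+\theta\log b$ solves $\div(b\na\psi)=0$, with time independent boundary values.

\begin{lemma}\la{dg}
There is a structural $\alpha\in(0,\fr12]$ such that, at each time, $\|\psi\|_{C^\alpha}+\|\na\psi\|\le P$ and
\be\la{gain}
\|\na\psi\|_p+\|\na\Psi\|_p\le C\delta\|\na b\|_p+P,\qquad p=4,\infty.
\ee
Moreover there is a function $g$ vanishing on $\pa\Omega$ with $\|\Psi-\Phi_W-g\|_\infty\le C\delta$ and $\|\na g\|_\infty\le P$.
\end{lemma}
\begin{proof}
The first bound follows from the global De Giorgi-Nash estimate \cite[Theorem 8.29]{gt}, the maximum principle and Dirichlet's principle. These use only $a_0\le b\le a_1$.

The function $f=\psi-\Phi_W-\theta\log\sum_iD_iz_i^2\Gamma_i$ vanishes on $\pa\Omega$, and $\|f\|_{C^\alpha}\le P$. Extend it by zero, and let $g$ be the mollification of $\operatorname{sign}(f)(|f|-\delta/2)_+$ at scale $(\delta/2P)^{1/\alpha}$. Then $g$ vanishes on $\pa\Omega$, $\|f-g\|_\infty\le\delta$ and $\|\na g\|_\infty\le P$. Since $|\D\psi|\le C|\na b||\na\psi|$, Lemma \ref{gn} gives
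\[
\|\na\psi\|_p^2\le C\delta\|\na b\|_p\|\na\psi\|_p+P .
\]
This proves \eqref{gain} for $\psi$. The claims about $\Psi$ follow from $|\theta|\le\delta$.
\end{proof}

Let $U$ solve the unforced Stokes system, with $\|\na U\|\le\Lambda$. We will take $U=0$ in Theorem \ref{reg} and $U=e^{-\nu tA}u(0)$ in Theorem \ref{cauchy}. Set
\begin{align*}
\mX&=\|\na(\bar c-\Gamma)\|^2+\ep\|\D\bar c\|^2,&\mY&=\|\D\bar c\|^2+\ep\|\na\D\bar c\|^2,\\
\mE&=\|\na\vp\|^2+\kappa^{-1}\|u-U\|^2,&\mD&=\|\D\vp\|^2+\ep^{-1}\|\na\vp\|^2+\kappa^{-1}\|\na(u-U)\|^2.
\end{align*}
An integration by parts shows that
\be\la{XY}
\|\na(c-\Gamma)\|^2=\mX+\ep\mY.
\ee

\begin{prop}\la{p1}
For a structural $C_1\ge1$, the functional $\mF=\mX+C_1(1+\kappa)\mE$ satisfies
\[
\mF'+C^{-1}(\mF+\mY+\mD)\le P.
\]
\end{prop}
\begin{proof}
Let $G=|\na\bar c|+|c-\bar c|/h$. Lemma \ref{gn} with $g=0$ and the bound $|c-\bar c|^4\le C\ep^2|\D\bar c|^2$ give
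\be\la{G}
\|G\|_4^4\le C\mY+P,\qquad h\|\na b\|_\infty\le C.
\ee
From \eqref{gain}, \eqref{Psi} and the smallness of $\ep$ we deduce
\be\la{sm}
\|\na\Psi\|_4^4\le C\delta^4\mY+P,\qquad\|G\na\Psi\|^2+\|\D\Psi\|^2\le C\delta^2\mY+P,\qquad h\|\na\psi\|_\infty\le C\delta.
\ee
We also have $\|\na u\|^2\le2\kappa\mD+P$.

\textbf{Step 1. The concentrations.} Write \eqref{np} as $\dot c_i-D_i\D c_i=f_i+h\div F_i$, where
\[
f_i=D_iz_i\div(\bar c_i\na\Psi),\qquad F_i=D_iz_ih^{-1}\big(c_i\na\vp+(c_i-\bar c_i)\na\Psi\big).
\]
By \eqref{sm}, $\|f\|^2+\|F\|^2\le C\mD+C\delta^2\mY+P$. We test with $-\D\bar c_i$ and insert $c_i=\bar c_i-\ep\D\bar c_i$. Since $\int(u\cdot\na\D\bar c_i)\D\bar c_i=0$, identity \eqref{stress} yields
\be\la{Xid}
\fr12\mX'+\sum_iD_i\big(\|\D\bar c_i\|^2+\ep\|\na\D\bar c_i\|^2\big)=\sum_i\int\big(hF_i\cdot\na\D\bar c_i-f_i\D\bar c_i-\na u:\na\bar c_i\otimes\na\bar c_i\big).
\ee
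Using \eqref{G} and Young's inequality, we obtain, for small $\delta_0$,
\be\la{X}
\mX'+C^{-1}\mY\le C(1+\kappa)\mD+P.
\ee

\textbf{Step 2. The material derivative of the Ohmic potential.} Both $\dot b$ and $\dot\psi$ vanish on $\pa\Omega$. Applying \eqref{comm} to $b-\ep\D b=a$ gives
\[
\dot b-\ep\D\dot b=\sum_iD_iz_i^2\Big(D_i\D\bar c_i+f_i+h\div(F_i-D_ih\na\D\bar c_i)\Big)-h\div(h\Sigma\na b).
\]
Testing with $\dot b$ and using \eqref{G}, we get $\|\dot b\|^2\le C\mY+C(1+\kappa)\mD+P$. Applying \eqref{comm} to $\div(b\na\psi)=0$ and testing with $\dot\psi$, we get
\[
\|\na\dot\psi\|\le C\|\na\psi\|_\infty(\|\dot b\|+\|\na u\|).
\]
Since $(1+\kappa)\delta^2=\delta_0^2$, it follows from \eqref{sm} that
\be\la{dot}
\ep\|\na\dot\psi\|^2+\theta^2\|\dot b\|^2\le C\delta^2\mY+C\delta_0^2\mD+P.
\ee

\textbf{Step 3. The modulated energy.} By \eqref{Psi},
\be\la{R}
\div(a\na\Phi+\theta\na a)=\div(a\na\vp+hR),\qquad hR=(a-b)\na\Psi+\theta\na(a-b).
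\ee
Since $a-b=-\ep\D b$, we have $\|R\|^2\le C\delta^2\mY+P$. We test \eqref{charge} with $\vp/\ep$. The functions $\vp$, $q$ and $\pa_t\Psi$ vanish on $\pa\Omega$, so
\begin{gather*}
\int\vp\,\pa_tq=\fr12\fr d{dt}\|\na\vp\|^2-\int\D\vp\,\pa_t\Psi,\qquad-\int\vp\D q=\|\D\vp\|^2+\int\D\Psi\D\vp,\\
\int\vp\,u\cdot\na q=\int\D\Phi\,u\cdot\na\Phi-\int\D\vp\,u\cdot\na\Psi-\int\D\Psi\,u\cdot\na\Psi.
\end{gather*}
Using \eqref{stress} and $\dot\Psi=\dot\psi-\theta\dot b/b$, we arrive at
\be\la{phiid}
\fr12\fr d{dt}\|\na\vp\|^2+D\|\D\vp\|^2+\fr1\ep\int a|\na\vp|^2=\mathcal I+\int\na u:\na\Phi\otimes\na\Phi,
\ee
where
\[
\mathcal I=-\int\na\vp\cdot\Big(\na\dot\psi+\fr Rh\Big)-\int\D\vp\Big(\theta\fr{\dot b}b+D\D\Psi\Big)-\int\na u:\na\Psi\otimes\na\Psi.
\]
By \eqref{sm}, \eqref{dot} and $\kappa\delta^4\le\delta^2$,
\be\la{I}
|\mathcal I|\le C\mD^{1/2}\big(\delta^2\mY+\delta_0^2\mD+P\big)^{1/2}+\delta^2\mY+P.
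\ee
The Stokes system gives
\[
\fr1{2\kappa}\fr d{dt}\|u-U\|^2+\fr\nu\kappa\|\na(u-U)\|^2=-\int\na(u-U):\na\Phi\otimes\na\Phi.
\]
When this is added to \eqref{phiid}, the last term of \eqref{phiid} is replaced by $\int\na U:\na\Phi\otimes\na\Phi$. Since $\|\na\vp\|_4^2\le C\|\na\vp\|^{1/2}\|\D\vp\|^{3/2}\le C\ep^{1/4}\mD$, this integral is at most $P\ep^{1/4}\mD+\delta^2\mY+P$. For small $\delta_0$ and $\ep$ we conclude that
\be\la{E}
\mE'+C^{-1}\mD\le C\delta^2\mY+P.
\ee

\textbf{Step 4. Conclusion.} Multiply \eqref{E} by $C_1(1+\kappa)$, with $C_1$ large, and add \eqref{X}. The resulting term $CC_1\delta_0^2\mY$ is absorbed when $\delta_0$ is small. Finally, $\mF\le C(\mY+(1+\kappa)\mD)$ by Poincar\'e's inequality.
\end{proof}

\subsection{Higher regularity.}
We continue to assume \eqref{H} and that $\ep$ is small. If $\mF\le P$ on an interval $I$ of length at most $2$, then Proposition \ref{p1} and Lemma \ref{dg} give
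\be\la{leray}
\sup_I\big(\|\na\vp\|+\|\na\Phi\|+\|u\|\big)+\int_I(\mY+\mD)\,dt\le P.
\ee
These bounds are supercritical in three dimensions. To improve them, we first find times at which the solution is regular.

\begin{lemma}\la{good}
If $\mF\le P$ on an interval of length $1$, then $\mN(t_0)\le P$ at some time $t_0$ in it.
\end{lemma}
\begin{proof}
Let $\mZ=1+\mY+\mD$. By \eqref{leray}, some subinterval of length $2\ep$ has $\int\mZ\,dt\le P\ep$. Its first half contains a time $t_1$ with $\mZ(t_1)\le P$. Let $J=[t_1,t_1+\ep]$.

By \eqref{Psi}, \eqref{G} and \eqref{sm} we have $\|\D\vp\|_\infty\le C/\ep$. The inequality $\|\na\vp\|_\infty\le C\|\na\vp\|^{3/8}\|\D\vp\|_{30}^{5/8}$ therefore implies
\be\la{phi4}
\|\na\vp\|_4^4\le\ep\mD\|\na\vp\|_\infty^2\le C\ep^{-1/4}\|\na\vp\|^{3/4}\mD.
\ee
By \eqref{phiid}, \eqref{I} and \eqref{leray}, it follows that $\fr d{dt}\|\na\vp\|^2\le P\ep^{-1/4}\mZ$. Since $\|\na\vp(t_1)\|^2\le P\ep$, we get $\|\na\vp\|^2\le P\ep^{3/4}$ on $J$. Returning to \eqref{phi4}, and using $\fr9{32}>\fr14$, we find $\|\na\Phi\|_4^4\le P\mZ$ on $J$.

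Now test \eqref{np} with $-\D c_i$. By \eqref{stress} and $\|\na c\|_4^4\le C\|\D c\|^2+P$, on $J$ we have
\[
\fr d{dt}\|\na(c-\Gamma)\|^2+C^{-1}\|\D c\|^2\le C\big(\|\na u\|^2+\|\na\Phi\|_4^4+\|q\|^2\big)+P\le P\mZ.
\]
Identity \eqref{Xid} shows that $|\mX'|\le P\mZ$. Hence, by \eqref{XY}, $\ep\mY'+C^{-1}\|\D c\|^2\le P\mZ$. Integration gives $\int_J\|\D c\|^2dt\le P\ep$. So $\|\D c\|^2+\mZ\le P$ at some $t_0\in J$. The last term of $\mN(t_0)$ is bounded using \eqref{R}.
\end{proof}

\begin{prop}\la{p2}
Let $I=[t_0,t_1]$ have length at most $2$. If $\mF\le P$ on $I$ and $\mN(t_0)\le P$, then $\|c\|_{H^2}+\|\Phi\|_{H^2}\le P$ on $I$.
\end{prop}
\begin{proof}
Let $v_i=\dot c_i$, which vanishes on $\pa\Omega$, and define $\varrho,\Theta,Z,\mR$ as in Lemma \ref{lin}. Thus $\varrho=\dot\rho$. Set
\begin{gather*}
L(t)=1+\sup_{[t_0,t]}\big(\|\na c\|_4^4+Z\big),\\
I_c=\int_{t_0}^t\big(\|\na c\|_6^6+\|v\|_3^3\big),\qquad I_\Phi=\int_{t_0}^t\|\na\Phi\|_6^6,\qquad I_q=\int_{t_0}^t\|q\|_3^3.
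\end{gather*}
At time $t_0$ we have $\|v\|\le P$ and $\|\na\rho\|^2\le\|\rho\|\|\D\rho\|\le P\ep$. Then \eqref{charge} gives $\ep\|\na\Theta\|\le Ph$, and so $L(t_0)\le P$.

We assume that
\be\la{boot}
\ep L(t)^{6+3/\alpha}\le1
\ee
and show that $L(t)\le P$. Since $L$ is continuous and $\ep$ is small, this proves $L\le P$ on all of $I$.

\textbf{Step 1. Bounds in terms of $L$.} Let $\beta=\sum_iz_i^2c_i$. Multiplying \eqref{np} by $z_i/D_i$ and summing gives
\[
-\ep\D q+\beta q=\na\beta\cdot\na\Phi-\textstyle\sum_iz_iv_i/D_i.
\]
Hence $\|q\|\le C\|\na c\|_4\|\na\Phi\|_4+C\|v\|$. By \eqref{leray} and interpolation, $\|\na\Phi\|_4\le P(1+\|q\|)^{3/4}$. Young's inequality and \eqref{np} then give
\be\la{PL}
\|c\|_{H^2}+\|\Phi\|_{H^2}\le PL.
\ee
In particular, the proposition follows from $L\le P$.

\textbf{Step 2. The field.} At times when $\|\vp\|_\infty\le\delta$, apply Lemma \ref{gn} to $\Phi-\Phi_W$ and the function $g$ of Lemma \ref{dg}. This gives $\|\na\Phi\|_6^6\le C\delta^3\|q\|_3^3+P$.

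The remaining times are rare. Since $\|\D b\|\le\|\D a\|$, Lemma \ref{dg} and \eqref{PL} give $\|\vp\|_{C^\alpha}\le PL$. If $\|\vp\|_\infty>\delta$, then $|\vp|\ge\delta/2$ on a ball of radius $(\delta/2PL)^{1/\alpha}$, and so $\|\na\vp\|^2\ge P^{-1}L^{-3/\alpha}$. But $\int_I\|\na\vp\|^2dt\le P\ep$ by \eqref{leray}. These times therefore have measure at most $P\ep L^{3/\alpha}$. At such times $\|\na\Phi\|_6^6\le PL^6$, so \eqref{boot} implies
\be\la{IPhi}
I_\Phi\le C\delta^3I_q+P.
\ee

\textbf{Step 3. The charge.} We use \eqref{qp} with $p=3$. By \eqref{np}, $|\D a|\le C(|v|+|q|+|\na c||\na\Phi|)$. Also $\ep\|q\|_3^3\le\|\rho\|_\infty\|q\|^2\le P$ at $t_0$. Absorbing the term $C|\theta|^3I_q$, we get
\[
I_q\le C(I_cI_\Phi)^{1/2}+C\delta^3I_c+P.
\]
Together with \eqref{IPhi} and Young's inequality, this yields
\be\la{Iq}
I_q\le C\delta^3I_c+P,\qquad I_\Phi\le C\delta^6I_c+P.
\ee

\textbf{Step 4. The concentration gradients.} The function $f=c_i-\Gamma_i$ solves
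\[
\dot f-D_i\D f=g_i:=-u\cdot\na\Gamma_i+D_iz_i(\na c_i\cdot\na\Phi-c_iq).
\]
Let $J=\int|\na f|^2|\na^2f|^2$. Integrating by parts, $\|\na f\|_6^6=-\int f\div(|\na f|^4\na f)\le CJ^{1/2}\|\na f\|_6^3$. Thus $\|\na f\|_6^6\le CJ$.

We test the equation with $-\div(|\na f|^2\na f)$. On $\pa\Omega$ the vector $\na f$ is parallel to the normal $n$, and $|\D f-\na^2f(n,n)|\le C|\na f|$. Two integrations by parts and the trace inequality give
\[
\int\D f\div(|\na f|^2\na f)\ge J-C\int_{\pa\Omega}|\na f|^4\ge J-C(J^{2/3}+J^{5/6}).
\]
The transport term equals $\int|\na f|^2\na u:\na f\otimes\na f$, which is at most $CJ^{2/3}\|\na u\|_3$ in absolute value. The source contributes at most $CJ^{2/3}\|g_i\|_3$. By \eqref{leray} we have $\|u\|_3\le P\|\na u\|_3^{1/2}$, so
\[
\|g_i\|_3\le\|\na u\|_3+(CJ^{1/6}+P)\|\na\Phi\|_6+C\|q\|_3+P.
\]
Young's inequality now gives
\be\la{four}
\fr d{dt}\|\na f\|_4^4+C^{-1}\|\na f\|_6^6\le C\big(\|\na u\|_3^3+\|\na\Phi\|_6^6+\|q\|_3^3\big)+P.
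\ee

\textbf{Step 5. The material derivatives.} As in Hoff's estimates for compressible flow \cite{hoff}, differentiating along the flow leaves only $\na u$, and not $u$, in the error terms. By \eqref{comm}, Lemma \ref{lin} applies with
\[
F_i=D_iz_i\big(c_i\na(\dot\Phi-\Theta)+v_i\na\Phi-c_i\Sigma\na\Phi\big)-D_i\Sigma\na c_i.
\]
Moreover $\D(\dot\Phi-\Theta)=\div(\Sigma\na\Phi)$, with zero boundary values. Setting $m=\|\na c\|_6+\|\na\Phi\|_6$, we get $\|F\|\le Cm(\|v\|_3+\|\na u\|_3)$. Testing \eqref{np} with $|v_i|v_i$ gives $\|v\|_3^2\le Cm\mR^{1/2}$. Therefore
\[
\|F\|^2\le Cm^3\mR^{1/2}+Cm^2\|\na u\|_3^2,\qquad\|v\|_3^3\le C(\mR+m^6).
\]
Next, $\|\varrho\|^2=\ep\int\na\Theta\cdot\na\varrho\le C\ep\mR$. Hence, by \eqref{stress},
\[
\Big|\int\varrho\,u\cdot\na\Theta\Big|\le\ep\|\na u\|_3\|\na\Theta\|_3^2\le C\|\na u\|_3\|\na\Theta\|\|\varrho\|\le C\big(h\|v\|^2\big)^{1/3}\|\na u\|_3\mR^{2/3}.
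\]
Here $h\|v\|^2\le1$ by \eqref{boot}. We conclude that
\be\la{five}
Z'+C^{-1}\|v\|_3^3\le C\big(m^6+\|\na u\|_3^3\big).
\ee

\textbf{Step 6. Conclusion.} Sum \eqref{four} in $i$, add a small multiple of \eqref{five}, and integrate. Using \eqref{mr} and then \eqref{Iq}, we obtain
\[
L+I_c\le C(1+\kappa)^3I_\Phi+CI_q+P\le C\delta_0^3I_c+P.
\]
For small $\delta_0$ this gives $L\le P$.
\end{proof}

\subsection{Proof of Theorem \ref{reg}.}
Take a complete trajectory in $\mA$, and suppose first that $\ep$ is small. With $U=0$, the function $\mF$ is bounded on $\mathbb R$, by a constant that may depend on $\ep$ and on the trajectory. Integrating Proposition \ref{p1} from $-\infty$ gives $\mF\le P$. For any $t$, Lemma \ref{good} supplies a time $t_0\in[t-2,t-1]$ with $\mN(t_0)\le P$. Proposition \ref{p2} then gives $\|c(t)\|_{H^2}+\|\Phi(t)\|_{H^2}\le P$.

The force $\kappa q\na\Phi$ is now bounded by $P$ in $L^{3/2}$. Since $D(A^{1/4})\subset L^3$, the operator $A^{-1/4}\PP$ maps $L^{3/2}$ to $H$. Duhamel's formula gives
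\be\la{ub}
\|A^{5/8}u(t)\|\le P\int_0^\infty s^{-7/8}e^{-s/C}ds\le P.
\ee

If $\ep$ is not small, then $|q|\le C/\ep\le P$. So $\|\Phi\|_{H^2}\le P$, and \eqref{ub} holds again. Multiplication maps $H^1\times H^{3/4}$ to $H^{1/4}$, and $\|c_i\rho\|_{H^1}\le C\|c\|_{H^1}$. Hence
\[
\|\pa_tc_i-D_i\D c_i\|_{H^{1/4}}\le P\|c\|_{H^{7/4}}\le P\|c\|_{H^2}^{7/8}.
\]
By Duhamel's formula for the Dirichlet heat equation, the finite number $y=\sup_t\|c\|_{H^2}$ obeys $y\le P+Py^{7/8}$. Thus $y\le P$.\qed

\subsection{Proof of Theorem \ref{cauchy}.}
Consider the maximal interval on which the solution exists and obeys \eqref{H}. With $U=e^{-\nu tA}u(0)$ we have $\mF(0)\le P$, by \eqref{XY} and Lemma \ref{dg}. So $\mF\le P$ throughout. We apply Proposition \ref{p2}, from $t_0=0$ if $t\le2$ and otherwise from a time given by Lemma \ref{good}. This gives $\|c\|_{H^2}+\|\Phi\|_{H^2}\le P$. By interpolation,
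\be\la{rho}
\|\rho\|\le P\ep,\qquad\|\rho\|_\infty\le P\ep^{1/4},\qquad\|\na\rho\|_4\le P\ep^{1/8}.
\ee

It remains to improve \eqref{H}. By \eqref{aff}, the function $y=\sigma-\theta\rho$ solves
\[
\dot y-D\D y=\div F,\qquad F=D(\theta\na\rho+\rho\na\Phi),\qquad f:=\sup_t\|F\|_4\le P\ep^{1/8}.
\]
Let $j_0$ be the largest initial or boundary value of $y$. For $j\ge j_0$, let $\mu(j)=\sup_t|\{y>j\}|$. Testing with $(y-j)_+$ and using Sobolev's inequality gives, when $\mu(j)>0$,
\[
\fr d{dt}\|(y-j)_+\|^2+C^{-1}\mu(j)^{-2/3}\|(y-j)_+\|^2\le Cf^2\mu(j)^{1/2}.
\]
Hence $(j'-j)^2\mu(j')\le Cf^2\mu(j)^{7/6}$ for $j'>j$. Stampacchia's iteration gives $y\le j_0+Cf$, and the same argument applies to $-y$. So
\[
M^{-1}-P\ep^{1/8}\le\sigma\le M+P\ep^{1/8}.
\]
For small $\ep$ this is stronger than \eqref{H}. By the continuation criterion, the solution is global and obeys \eqref{H} for all time.

As in \eqref{ub}, $u$ is bounded in $D(A^{5/8})$ for $t\ge1$. Thus the orbit is precompact in $\mV$. Its $\omega$-limit set is invariant and obeys \eqref{H}, so it lies in $\mA$.\qed

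\section{Dimension of the Attractor}\la{FD}
We write $d_f$ for the fractal (upper box-counting) dimension in $\mV$.

\begin{thm}\la{upper}
Under \eqref{aff} and \eqref{small}, we have $d_f(\mA)\le\Lambda^k$ for all $0<\ep\le1$, with $k$ structural.
\end{thm}

\begin{thm}\la{lower}
Consider the binary case with $D_1=D_2$ in $\Omega=\{1<|x|<2\}$, with
\[
\gamma_1=\gamma_2=1+\eta/|x|,\qquad W=\eta^{-1}\log(1+\eta/|x|),\qquad K=\kappa/\ep.
\]
There are $\eta,C,k>0$ such that, for all sufficiently large $\kappa$,
\[
C^{-1}\kappa^{1/16}\le\liminf_{\ep\to0}d_f(\mA)\le\sup_{0<\ep\le1}d_f(\mA)\le\kappa^k.
\]
\end{thm}

\subsection{Proof of Theorem \ref{upper}.}
We use a squeezing argument \cite{lady}, applied to pieces of trajectories as in \cite{mp}. Let $w=(c,u)$ and $w^*=(c^*,u^*)$ be trajectories in $\mA$, and denote their differences by tildes.

\textbf{Step 1. A difference estimate.} Lemma \ref{lin} applies with $v=\tilde c$, $\Theta=\tilde\Phi$ and $F_i=D_iz_i\tilde c_i\na\Phi^*-c_i^*\tilde u$. Theorem \ref{reg} bounds $u$, $\na\Phi$ and $\na\Phi^*$ by $P$ in $L^6$. Using $\|\tilde c\|_3^2\le C\|\tilde c\|\|\na\tilde c\|$, we obtain
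\[
Z'+C^{-1}\mR\le P\|\tilde w\|_\mH^2.
\]
The difference of the stresses is at most $P\|\na\tilde\Phi\|$ in $L^{3/2}$, and $D(A^{3/4})\subset W^{1,3}$. Testing the Stokes system with $A^{-1/2}\tilde u$ therefore gives
\[
\fr d{dt}\|A^{-1/4}\tilde u\|^2+\nu\|A^{1/4}\tilde u\|^2\le P\|\na\tilde\Phi\|^2.
\]
For a large power $P_1$ of $\Lambda$, set $E=Z+P_1^{-1}\|A^{-1/4}\tilde u\|^2$ and $Q=\mR+P_1^{-1}\|A^{1/4}\tilde u\|^2$. Then $E\le CQ$ and $E'+C^{-1}Q\le P\|\tilde w\|_\mH^2$.

Let $\Pi$ project $\mH$ onto the eigenfunctions of the Dirichlet operator $(-\D,\dots,-\D,A)$ with eigenvalues at most $\mu\ge1$. Its rank is at most $C\mu^{3/2}$ \cite{cf}, and $\|(1-\Pi)\tilde w\|^2\le P\mu^{-1/2}Q$. Taking $\mu$ to be a large power of $\Lambda$, we get
\be\la{sq}
E'+\lambda E+\lambda Q\le P\|\Pi\tilde w\|^2
\ee
with $\lambda>0$ structural. We also have $\|\Pi\tilde w\|^2\le PE$, and the equations give $\|\Pi\pa_t\tilde w\|^2\le PQ$.

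\textbf{Step 2. Covering.} Let $T=\lambda^{-1}\log64$ and $\tau=T/m$, with $m$ an integer. Then
\[
\int_0^T\|\Pi\tilde w\|^2dt\le2\tau\sum_{j=0}^{m-1}\|\Pi\tilde w(j\tau)\|^2+P\tau^2\int_0^TQ\,dt.
\]
For a suitable $m\le P$, the last term is absorbed when \eqref{sq} is integrated.

Let $d=E^{1/2}$, which is a metric on $\mA$. Let $S$ be the time $T$ map, so that $S\mA=\mA$. Let $\Xi w(0)$ be a suitable multiple $P$ of $(\Pi w(j\tau))_{j<m}$, a vector in $\mathbb R^n$ with $n\le P$. We have shown that
\[
d(Sx,Sy)^2\le\tfrac1{64}d(x,y)^2+|\Xi x-\Xi y|^2,\qquad|\Xi x-\Xi y|\le e^Pd(x,y).
\]
A subset of $\mA$ of diameter at most $r$ splits into at most $(Ce^P)^n$ pieces whose images under $\Xi$ have diameter at most $r/4$. Their images under $S$ have diameter at most $r/2$. By iteration, the fractal dimension of $(\mA,d)$ is at most $n\log_2(Ce^P)\le P$.

By Theorem \ref{reg} and interpolation, the identity map from $(\mA,d)$ to $\mV$ is H\"older continuous with exponent $1/7$. So $d_f(\mA)\le7P$.\qed

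\subsection{Proof of Theorem \ref{lower}.}
The upper bound is Theorem \ref{upper}. For the lower bound we count unstable modes of a steady state. The mechanism is that of \cite{hm}. Constants $C$ below do not depend on $\eta\in(0,1]$. Write
\[
r=|x|,\qquad c^0=1+\eta/r,\qquad\Phi^0=\eta^{-1}\log c^0,\qquad X=\na\Phi^0.
\]
Then $\div(c^0X)=0$, $\div X=-\eta|X|^2$ and $C^{-1}\le|X|\le C$.

\textbf{Step 1. The steady state and its linearization.} There is a radial steady state $(c_i^\ep,\Phi^\ep)$ with $u=0$, independent of $K$. This follows from the classical fixed point argument \cite{mock}. Given continuous radial $n_i$ between the extreme boundary values of $\gamma_ie^{z_iW}$, solve $-\ep\D\Phi=n_1e^{-\Phi}-n_2e^\Phi$ and then $\div(e^{-z_i\Phi}\na\hat n_i)=0$, with boundary values $W$ and $\gamma_ie^{z_iW}$. Schauder's theorem gives a fixed point of $n\mapsto\hat n$, and we set $c_i^\ep=n_ie^{-z_i\Phi}$. The force is radial, hence a gradient.

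This state belongs to $\mA$. By Theorem \ref{reg} and radial symmetry, the family is precompact in $C^1$. Passing to the limit in the sum and the difference of \eqref{np}, we find $c_i^\ep\to c^0$ and $\Phi^\ep\to\Phi^0$ in $C^1$.

Given $u$ in the complexification of $H$, consider the Dirichlet problem
\be\la{eig}
sv_i+u\cdot\na c_i^\ep=D\div(\na v_i+z_ic_i^\ep\na\Theta+z_iv_i\na\Phi^\ep),\qquad-\ep\D\Theta=v_1-v_2.
\ee
Apply Lemma \ref{lin} to the real and imaginary parts of $e^{st}v$, with zero transport velocity. This gives $\|\na v\|+\|\na\Theta\|\le C\|u\|$ for $\operatorname{Re}s>s_0$, where $s_0$ does not depend on $\ep$ or $\kappa$. By the Fredholm alternative, \eqref{eig} is uniquely solvable. Define
\[
\mK_\ep(s)u=\kappa(s+\nu A)^{-1}\PP\div(\na\Theta\otimes\na\Phi^\ep+\na\Phi^\ep\otimes\na\Theta).
\]
This operator is compact and analytic in $s$. A nonzero fixed point of it gives an eigenfunction of linearized NPS with eigenvalue $s$.

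Suppose $\ep_n\to0$, $s_n\to s$ and $u_n\rightharpoonup u$. Any weak $H_0^1$ limit of the solutions of \eqref{eig} has $v_1=v_2=v$, where
\[
(s-D\D)v=-u\cdot\na c^0,\qquad\div(c^0\na\Theta+vX)=0.
\]
With $\Theta$ determined by the second equation, put $\mT v=\PP(X\D\Theta+\div X\,\na\Theta)$ and
\[
\mK_0(s)u=\kappa(s+\nu A)^{-1}\mT(s-D\D)^{-1}(-u\cdot\na c^0).
\]
Since $(s+\nu A)^{-1}\PP\div$ is compact on $L^2$, both $\mK_{\ep_n}(s_n)u_n$ and $\mK_0(s_n)u_n$ converge strongly to $\mK_0(s)u$. Hence $\mK_\ep\to\mK_0$ in operator norm, locally uniformly on $\operatorname{Re}s>s_0$.

\textbf{Step 2. A skew-adjoint operator.} Let $Y$ be a real normalized spherical harmonic of degree $l\ge1$. Let $H_Y$ consist of the poloidal fields
\[
u=\fr{w(r)}{r^2}Ye_r+\fr{w'(r)}{l(l+1)r}\na_{S^2}Y,\quad w\in H_0^1(1,2),\qquad\|u\|^2=\int_1^2\Big(\fr{|w|^2}{r^2}+\fr{|w'|^2}{l(l+1)}\Big)dr.
\]
By $O(3)$ symmetry, $\mK_\ep$, $\mK_0$ and the Stokes resolvent preserve $H_Y$, and $\mT$ maps functions $v(r)Y$ into $H_Y$. For $u\in H_Y$, the function $g=u\cdot X$ lies in $H_0^1$ and $\|\na g\|\le Cl\|u\|$. By duality, $\|\mT v\|\le Cl\|v\|$ on functions of the form $v(r)Y$. Define
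\[
Bu=\PP\big((X\cdot\na g+\tfrac12g\div X)X\big).
\]
Integration by parts shows that $B$ is skew-adjoint on $H_Y$ and that $\|Bu\|\le Cl\|g\|$. We need three more properties of $B$.

First, for $v=-c^0g$ we have $\D\Theta=X\cdot\na g-\eta X\cdot\na\Theta$ and $\|\na\Theta\|\le C\|u\|$. So
\be\la{B1}
\|\mT(-c^0g)-Bu\|\le C\eta\|u\|.
\ee
Second, the curl of a field $f(r)Ye_r$ contains only angular derivatives. The div-curl estimate therefore gives
\be\la{B2}
\|Bu\|_{H^1}\le Cl^2\|u\|.
\ee
Third, we locate a gap in the spectrum. Taking $w=\chi(r)e^{ilr}$, with a fixed real cutoff $\chi$, gives $|(Bu,u)|=l\int|X||g|^2\ge\beta_1l\|u\|^2$ for a constant $\beta_1>0$. Thus $\|B\|\ge\beta_1l$. The $n$-th singular value of $u\mapsto g$ is at most $Cl/n$, so that of $B$ is at most $Cl^2/n$. Hence $B$ is compact, and at most $Cl$ of its eigenvalues have modulus at least $\beta_1l/2$. It follows that there is $\omega\in[\beta_1l/2,\beta_1l]$ such that $i\omega$ has distance at least $\beta_2$ from the spectrum. Here $\beta_2\in(0,1]$ does not depend on $l$ or $\eta$.

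Take $l\ge2/\beta_1$, and consider the rectangle
\[
\mathcal Q=\{\tau\in\mathbb C:|\operatorname{Re}\tau|\le1,\ \omega\le\operatorname{Im}\tau\le\|B\|+1\}.
\]
Since $B$ is real, $i\|B\|\in\mathcal Q$ is an eigenvalue. On $\pa\mathcal Q$ we have $\|(\tau-B)^{-1}\|\le1/\beta_2$.

\textbf{Step 3. Unstable eigenvalues.} For $\tau\in\mathcal Q$, let $s=\sqrt{\kappa\eta\tau}$ be the root with positive real part. Then $\operatorname{Re}s\ge C^{-1}\sqrt{\kappa\eta}$, and
\[
\tau\mK_0(s)u=s(s+\nu A)^{-1}\,\mT\,s(s-D\D)^{-1}(-c^0g).
\]
By the spectral theorem, $s(s+\nu A)^{-1}$ is a contraction and
\[
\|s(s-D\D)^{-1}f-f\|\le C|s|^{-1/2}\|\na f\|,\qquad\|s(s+\nu A)^{-1}f-f\|\le C|s|^{-1/8}\|A^{1/8}f\|,
\]
for $f\in H_0^1$ and $f\in D(A^{1/8})$, respectively. With \eqref{B1} and \eqref{B2} this gives, when $\kappa\eta\ge1$,
\[
\|\tau\mK_0(s)-B\|\le C\eta+Cl^2(\kappa\eta)^{-1/16}\quad\text{on }H_Y.
\]
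Fix $\eta$ small. For large $\kappa$ we have $\operatorname{Re}s>s_0$, and the right hand side is at most $\beta_2/4$ for $l\le\beta_3\kappa^{1/32}$, with a constant $\beta_3>0$. For these finitely many $l$ and all sufficiently small $\ep$, Step 1 gives $\|\tau\mK_\ep(s)-B\|\le\beta_2/3$ on $\mathcal Q$.

We finish with an operator form of Rouch\'e's argument. Suppose $\tau-\tau\mK_\ep(s)$ were invertible throughout $\mathcal Q$. Its inverse has norm at most $3/(2\beta_2)$ on $\pa\mathcal Q$, hence on $\mathcal Q$ by the maximum principle. Then $\tau-B$ would be invertible throughout $\mathcal Q$, which is false. By compactness, $\mK_\ep(s)$ has a nonzero fixed point in $H_Y$ for some $s$ with $\operatorname{Re}s>0$.

Letting $Y$ range over an orthonormal basis with $2/\beta_1\le l\le\beta_3\kappa^{1/32}$, we obtain at least $C^{-1}\kappa^{1/16}$ independent unstable eigenfunctions. For fixed $\ep$, NPS is a smooth semilinear parabolic system in $H^{7/4}\subset L^\infty$, and its linearization has compact resolvent. So the steady state has a local strong unstable manifold of at least this dimension \cite{bv}. The concentrations on it are positive, and its points lie on bounded complete trajectories. Thus it is contained in $\mA$.\qed

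\section{Electroneutrality and the Ohmic Limit}\la{ENs}
The Ohmic model is the system
\be\la{ohm}
\begin{gathered}
\dot c_i=D_i\div(\na c_i+z_ic_i\na\Phi),\qquad\textstyle\sum_iz_ic_i=0,\qquad\div(a\na\Phi+\theta\na a)=0,\\
\pa_tu-\nu\D u+\na p=\kappa\D\Phi\na\Phi,\qquad\div u=0,
\end{gathered}
\ee
with the boundary conditions \eqref{bc}. Let $\mA_0$ be the set of values of its solutions on $\mathbb R$ that obey \eqref{H} and are bounded in $(H^2)^N\times V$.

\begin{thm}\la{en}
Assume \eqref{aff} and \eqref{small}. There is a structural $k$ such that the following hold.
\begin{enumerate}
\item Every element of $\mA$ satisfies $\|\rho\|\le\Lambda^k\ep$ and $\|\rho\|_\infty\le\Lambda^k\ep^{1/4}$. If $\theta=0$, then $\|\rho\|_\infty\le\Lambda^k\ep$.
\item Let $\ep_n\to0$ and $K_n\ep_n\to\kappa<\infty$, with the other data fixed, and let $\mA_n$ be the corresponding sets. Any sequence of complete trajectories in $\mA_n$ has a subsequence converging in $C_{loc}(\mathbb R;\mV)$ to a trajectory of \eqref{ohm} in $\mA_0$. In particular,
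\[
\lim_{n\to\infty}\sup_{w\in\mA_n}d_\mV(w,\mA_0)=0.
\]
\end{enumerate}
\end{thm}
\begin{proof}
The first two bounds in (1) follow from Theorem \ref{reg}, as in \eqref{rho}. Let $\theta=0$. On a complete trajectory, \eqref{qp} gives
\be\la{qsup}
\sup_t\|q\|_p\le a_0^{-1}\sup_t\|\na a\cdot\na\Phi\|_p,\qquad2\le p\le\infty.
\ee
Theorem \ref{reg} bounds $\na c$ and $\na\Phi$ in $L^6$, and $u$ in $L^{12}$. Taking $p=3$ gives $\|\na\Phi\|_{12}\le P$. Taking $p=4$ then gives $\|q\|_4+\|\na\Phi\|_\infty\le P$. So $\pa_tc_i-D\D c_i$ is bounded by $P$ in $L^4$. The gradient of the Dirichlet heat semigroup maps $L^4$ to $L^\infty$ with norm at most $Ct^{-7/8}e^{-t/C}$, and hence $\|\na c\|_\infty\le P$. Now \eqref{qsup} with $p=\infty$ proves (1).

For (2), Theorem \ref{reg}, the equations and the Arzel\`a-Ascoli theorem give a subsequence along which $c$ converges in $C_{loc}(\mathbb R;H^{7/4})$ and $u$ converges in $C_{loc}(\mathbb R;V)$. The limit is neutral by (1). The functions $b$ are bounded in $H^2$ and satisfy $\|a-b\|\le P\ep$, so they converge to the limiting conductivity in $C_{loc}(\mathbb R;H^{7/4})$. By \eqref{Psi}, $\Psi$ converges in $C_{loc}(\mathbb R;H^1)$ to the solution of the elliptic equation in \eqref{ohm}. By \eqref{leray}, $\int_I\|\na(\Phi-\Psi)\|^2dt\le P\ep$ on unit intervals $I$. Thus $\na\Phi$ converges strongly in $L^2_{loc}(\mathbb R;L^2)$. We may therefore pass to the limit in every term, including the stress $\kappa\na\Phi\otimes\na\Phi$.
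\end{proof}

\begin{rem}
The rate $\ep$ in (1) cannot be improved. In the binary case, suppose $\sup_{\mA_n}\|\rho\|=o(\ep_n)$. A limit trajectory then has $\Phi=\Phi_W$, so $u=0$ and $c_1=c_2=\Gamma_1$. The elliptic equation in \eqref{ohm} forces $\na\Gamma_1\cdot\na\Phi_W\equiv0$. This fails, for example, for the data of Theorem \ref{lower}.
\end{rem}

\end{document}
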